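\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsfonts,amssymb,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Mm}{\mathbf{M}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Jj}{\mathcal{J}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Mod}{\mathfrak{M}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\pr}{\operatorname{pr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

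\begin{document}

\title{Termination of flips on twisted Mori fiber spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a generalized klt pair on a Mori fiber space has only finitely many minimal model programs, all of which terminate, provided that the canonical divisor has big norm along a covering family of multisections. The dimension and the base are arbitrary, the boundary may be zero, and the nef part need not be NQC. For flat families of Fano varieties with $\alpha$-invariant at least $1$ that satisfy the condition along complete intersections, the conclusion extends to all square birational models. This applies to Pukhlikov's birationally rigid fiber spaces. The termination conjecture in general is not settled here.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are defined over $\Cc$. A \emph{Mori fiber space} is the contraction $f\colon X\to T$ of a $K_X$-negative extremal ray of a projective $\Qq$-factorial klt variety, with $0<\dim T<\dim X$. We call an $\Rr$-divisor $D$ on $X$ \emph{horizontally big} if $X$ is covered by a family of multisections $S$ of $f$ such that $f_*(D\cdot S)$ is big on $T$ (Definition \ref{defn: hbig}). This holds, for instance, if $f_*(D\cdot A^d)$ is big for some nef $\Qq$-divisor $A$, where $d=\dim X-\dim T$.

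Our main result is the following.

\begin{thm}\label{thm: main}
Let $(X,B,\Mm)$ be a projective $\Qq$-factorial gklt g-pair and $f\colon X\to T$ a Mori fiber space. Let $D$ be an $\Rr$-linear combination of $K_X$, $\Mm_X$ and the components of $B$. Assume that $-D$ is ample over $T$ and that $D$ is horizontally big. Then:
\begin{enumerate}
\item Every $(K_X+B+\Mm_X)$-MMP terminates.
\item There are only finitely many $(K_X+B+\Mm_X)$-MMPs.
\item There is a klt pair $(X,\Delta)$, with $\Delta$ big, such that every $(K_X+B+\Mm_X)$-MMP is a $(K_X+\Delta)$-MMP.
\end{enumerate}
In particular, if $K_X$ is horizontally big, then (1)--(3) hold for every gklt g-pair on $X$.
\end{thm}

The abbreviation ``gklt g-pair'' means ``generalized klt pair''. By an MMP we mean any sequence of flips and divisorial contractions of negative extremal rays. The rays are chosen freely, and the steps are \emph{not} required to be over $T$, so the fibration may be destroyed at the first step. No positivity is asked of $B$ or $\Mm_X$, and $\Mm$ need not be NQC.

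The hypothesis is easy to check, and there are examples over every smooth base.

\begin{cor}\label{cor: hypersurfaces}
Let $T$ be a smooth projective variety of positive dimension and $L$ an ample line bundle on $T$. Let $X\subset T\times\Pp^r$ be a smooth member of $|L\boxtimes\Oo(k)|$, where $2\leq k\leq r$ and $\dim X\geq 3$. If
$$kK_T+(2k-r-1)L$$
is big, then the conclusions of Theorem \ref{thm: main} hold for every gklt g-pair on $X$.
\end{cor}

Suppose that $2k>r+1$. If $T$ is a Calabi--Yau manifold, then the bigness condition is automatic. If $T$ is a smooth rational variety, then it holds for all sufficiently ample $L$, and $X$ is rationally connected. In both cases, termination for klt pairs on $T$ itself is an open problem in high dimension.

Under a condition on the fibers, we can leave the Mori fiber space and treat models of arbitrary relative Picard number. For a klt Fano variety $F$, the inequality $\alpha(F)\geq 1$ means that $(F,G)$ is lc for every $0\leq G\sim_{\Qq}-K_F$.

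\begin{thm}\label{thm: models}
Let $f\colon Y\to T$ be a flat contraction of relative dimension $d>0$ from a normal projective $\Qq$-Gorenstein variety to a smooth projective variety of positive dimension. Assume that
\begin{enumerate}
\item[(a)] every closed fiber $F$ is a klt Fano variety with $\alpha(F)\geq 1$,
\item[(b)] the class group of the generic fiber has rank one, and
\item[(c)] $f_*(K_Y\cdot A^d)$ is big for some nef $\Qq$-Cartier $\Qq$-divisor $A$ on $Y$.
\end{enumerate}
Let $(X,B,\Mm)$ be a projective $\Qq$-factorial gklt g-pair with a birational map $X\dashrightarrow Y$ whose exceptional divisors do not dominate $T$. Then the conclusions of Theorem \ref{thm: main} hold for $(X,B,\Mm)$.
\end{thm}

This covers every $X$ that is square birational to $Y$. In particular one may replace $T$ by any birational model and blow up any vertical subvarieties. If $r$ is large compared with $m$, then a general hypersurface of bidegree $(l,r)$ in $\Pp^m\times\Pp^r$ satisfies (a) and (b) over $\Pp^m$ by \cite{Puk15}. It satisfies (c) when $(r-1)l>r(m+1)$, by the computation for Corollary \ref{cor: hypersurfaces}. These are among Pukhlikov's birationally rigid fiber spaces.

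\medskip

Generalized pairs originate in \cite{BZ16}. Hacon and Liu \cite{HL21} established the cone theorem, the contraction theorem and the existence of flips for $\Qq$-factorial NQC generalized lc pairs, which left termination as the missing part of their program. Much has happened since. Minimal models and Mori fiber spaces exist for projective generalized lc $\Qq$-pairs \cite{OAI26c}. Arbitrary sequences of flips terminate for fourfolds with rational coefficients \cite{OAI26a,OAI26b}. For fivefolds, and for conditional results on uniruled varieties that are not rationally connected, see \cite{Tra26} and its references. Landi \cite{Lan26} proved the lower semicontinuity of minimal log discrepancies, so by \cite{Sho04} termination for usual pairs would follow from the ACC for minimal log discrepancies.

The work closest to ours concerns arbitrary dimension under a bigness assumption. Han, Qi and Zhuang \cite{HQZ25} bounded local volumes, and hence Cartier indices, along MMPs of general type. Hashizume \cite{Has26} proved that every MMP of a klt pair with big boundary terminates. What to expect of this approach when the pair is not pseudo-effective is discussed in \cite[Problem 35]{XZ26}.

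Theorem \ref{thm: main} lies outside the range of these bigness assumptions. If $K_X$ is horizontally big, then $K_X$ is negative on curves in the fibers and positive on general complete intersection curves in the multisections. Thus neither $K_X$ nor $-K_X$ is pseudo-effective, and for $B=0$ and $\Mm=\mathbf{0}$ the pair supplies no big divisor. Part (3) of the theorem says that a big boundary is nevertheless present, uniformly for all MMPs. Horizontal bigness is a strengthening of the ``$K$-condition'' of birational rigidity \cite{Puk15}.

We stress that this is a partial result on the termination conjecture. We do not treat general Mori fiber spaces or pairs that are not gklt. For conic bundles with discriminant $\Sigma$, the case $k=r=2$ of Corollary \ref{cor: hypersurfaces} requires $6K_T+\Sigma$ to be big, and we do not reach Sarkisov's divisor $4K_T+\Sigma$. Some twisting is certainly needed for finiteness: if $T$ is the blow-up of $\Pp^2$ at nine very general points, then $T\times\Pp^1$ has infinitely many $K$-negative divisorial contractions.

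\medskip

\noindent\textit{Sketch of the proof}. Call a divisor on $X$ \emph{tame} if its multiplicities on all models $X'$ produced by the MMP are bounded by a fixed multiple of the log discrepancy on $X'$. Both $K_X$ and $-K_X$ are tame. If some big divisor is tame, then the method of \cite{HQZ25} bounds the Cartier indices on all $X'$. We deduce that only finitely many numerical classes of extremal rays are ever contracted. This gives (3), and then \cite{Has26} gives (1) and (2).

The problem is therefore to show that the pullback of an ample divisor $A$ on $T$ is tame. Fix a model $X'$ and a valuation $v$. Take an ample divisor on $X'$ that does not contain the center of $v$, and rescale its transform $G$ on $X$ so that $G+D$ is a pullback from $T$. The class of $G$ is not bounded as $X'$ varies. Taking norms along the multisections, we write
$$G+D\sim_{\Rr}f^*(A+N),\qquad N\geq 0,$$
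where $A$ is fixed and $N$ carries the unbounded part. The order of $N$ at $v$ is, up to a controlled error, an average of orders of $G$ at valuations that agree with $v$ on $\Cc(T)$. The key estimate (Proposition \ref{prop: oscillation}) says that these orders exceed $v(G)$ by a controlled amount, whatever the class of $G$ in the base direction. The two unbounded contributions then cancel.

\medskip

\noindent\textit{Structure of the paper}. Section 2 fixes notation and states the results that we quote. Section 3 studies tame divisors. Section 4 proves the estimate along the fibers and its consequence for norms. Section 5 contains the proofs of the three statements above.

\section{Preliminaries}

Our conventions are those of \cite{KM98}, and of \cite{HL21} for generalized pairs. Canonical divisors on birational varieties are always defined by one and the same rational top form.

\subsection{Generalized pairs and their MMPs}

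A projective g-pair $(X,B,\Mm)$ consists of a normal projective variety $X$, an $\Rr$-divisor $B\geq 0$, and a b-divisor $\Mm$ that descends to a nef $\Rr$-divisor on some resolution, such that $K_X+B+\Mm_X$ is $\Rr$-Cartier. We write $a(E,X,B,\Mm)$ for the log discrepancy of a prime divisor $E$ over $X$, and we omit $B$ or $\Mm$ when it is zero. The g-pair is \emph{gklt} if all log discrepancies are positive. For an $\Rr$-Cartier divisor $D$, the number $\mult_ED$ is the coefficient of $E$ in the pullback of $D$.

Let $(X,B,\Mm)$ be $\Qq$-factorial and gklt. For every ample $\Rr$-divisor $A$ there is a klt pair $(X,\Delta)$ with
\begin{equation}\label{eq: perturb}
\Delta\sim_{\Rr}B+\Mm_X+A,
\end{equation}
because on a resolution the sum of $\Mm$ and the pullback of $A$ is nef and big (cf. \cite[Lemma 4.4]{BZ16}). Hence each step of a $(K_X+B+\Mm_X)$-MMP is a step of the MMP of some klt pair. If $\phi\colon X\dashrightarrow X'$ is a composition of such steps, then $(X',\phi_*B,\Mm)$ is $\Qq$-factorial and gklt, log discrepancies do not decrease under $\phi$, and $\phi_*$ induces a surjection $N^1(X)_{\Rr}\to N^1(X')_{\Rr}$.

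\subsection{Valuations}

Let $W$ be a smooth projective variety. A \emph{valuation} of $\Cc(W)$ will always mean $v=c\cdot\ord_E$, where $E$ is a prime divisor over $W$ and $c\in\Qq_{\geq 0}$. The trivial valuation is allowed. We put $a_W(v):=c\cdot a(E,W)$. For an $\Rr$-Cartier divisor $D$ on any projective model we put $v(D):=c\cdot\mult_ED$. By Abhyankar's inequality, this class of valuations is preserved by restriction to subfields containing $\Cc$. It is also preserved by extension to finite extensions.

\begin{lem}\label{lem: valuations}
Let $W$ be a smooth projective variety of dimension $n$. In the following statements, $C$ denotes a constant independent of the valuation $v$.
\begin{enumerate}
\item If $H$ is very ample and $G\geq 0$ is an $\Rr$-divisor, then $v(G)\leq (G\cdot H^{n-1})\,a_W(v)$. In particular, $|v(D)|\leq Ca_W(v)$ for a fixed $\Rr$-divisor $D$.
\item If $\partial$ is a fixed $\Cc$-derivation of $\Cc(W)$, then $v(\partial s)\geq v(s)-Ca_W(v)$ for all $s\in\Cc(W)$, with $C$ independent of $s$.
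\item Let $W\dashrightarrow W'$ be a dominant rational map to a smooth projective variety, and let $v'$ be the restriction of $v$. Then $a_{W'}(v')\leq Ca_W(v)$. If the map is generically finite, then also $a_W(v)\leq Ca_{W'}(v')$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The multiplicity of $G$ at any point is at most $G\cdot H^{n-1}$, and an effective divisor with multiplicities at most $1$ on a smooth variety is lc.

(2) We may assume that $v=\ord_E$. Put $a:=a(E,W)$. Cover $W$ by finitely many open sets with \'etale coordinates, and let $x_1,\dots,x_n$ be the coordinates on one that meets the center of $E$. Let $t$ be a uniformizer at the generic point of $E$. At that point the forms $dx_i$ generate a submodule of $\Omega^1(\log E)$ of colength $a$. So the vector fields $t^a\,\partial/\partial x_i$ are logarithmic along $E$, and therefore do not decrease $\ord_E$. Now write $\partial=\sum_i\partial(x_i)\,\partial/\partial x_i$ and apply (1) to the divisors of the finitely many nonzero functions $\partial(x_i)$.

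(3) For a generically finite morphism we have $a_{W'}(v')=a_W(v)+v(K_{W/W'})$ with $K_{W/W'}\geq 0$, so both inequalities follow from (1). Resolving indeterminacies gives the case of a generically finite rational map. Any dominant map factors as a generically finite map to $W'\times\Pp^k$ followed by the projection, so we may assume that $W=W'\times\Pp^k$. We may also assume that $v'=c\cdot\ord_U$, where $c>0$ and $U$ is a smooth prime divisor on a resolution $Z\to W'$. Then
$$a_W(v)=a_{Z\times\Pp^k}(v)+v'(K_{Z/W'})\geq v(U\times\Pp^k)+c\,(a(U,W')-1)=a_{W'}(v').\qedhere$$
\end{proof}

\subsection{Multisections and norms}

\begin{defn}\label{defn: hbig}
Let $f\colon Y\to T$ be a contraction between $\Qq$-factorial normal projective varieties. A \emph{covering family of multisections} consists of smooth projective varieties $\Ss$ and $V$, a surjective morphism $p\colon\Ss\to Y$ and a morphism $q\colon\Ss\to V$, such that
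$$\psi:=(f\circ p,q)\colon\Ss\to T\times V$$
is surjective and generically finite. Let $e$ be the degree of $\psi$. The \emph{norm} of an $\Rr$-divisor $D$ on $Y$ is
$$\Nm(D):=\tfrac{1}{e}\,\psi_*p^*D.$$
It is $\Rr$-Cartier, since $T\times V$ is $\Qq$-factorial \cite{BGS11}. We say that $D$ is \emph{horizontally big} if $\Nm(D)$ is big over $V$ for some covering family of multisections.
\end{defn}

For general $b\in V$, the restriction of $\Nm(D)$ to $T\times\{b\}$ is $\frac1ef_*(D\cdot S_b)$, where $S_b:=p_*[q^{-1}(b)]$. For $g\in\Cc(Y)^*\otimes\Rr$, let $\Nm(g)\in\Cc(T\times V)^*\otimes\Rr$ be the $e$-th root of the field norm of $p^*g$. The norm preserves effectivity, and
\begin{equation}\label{eq: norm}
\Nm(\dv g)=\dv\Nm(g),\qquad \Nm(f^*P)=\pr_T^*P.
\end{equation}

\begin{lem}\label{lem: complete intersections}
In the setting of Definition \ref{defn: hbig}, let $d:=\dim Y-\dim T>0$. If $f_*(D\cdot A^d)$ is big for some nef $\Qq$-divisor $A$, then $D$ is horizontally big.
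\end{lem}

\begin{proof}
Bigness is an open condition, so we may assume that $A$ is very ample. Let $V:=|A|^d$, and let $\Ss$ be a resolution of the incidence variety $\{(y,A_1,\dots,A_d)\mid y\in A_1\cap\dots\cap A_d\}$. This is a covering family of multisections whose general member is $A_1\cap\dots\cap A_d$.
\end{proof}

\subsection{Three known results}

Let $x$ be a closed point of a klt variety $X$ of dimension $n$. For a prime divisor $E$ over $X$ with center $x$, put $\mathfrak a_k(E):=\{s\in\Oo_{X,x}\mid\ord_Es\geq k\}$ and
$$\vol(E):=\lim_{k\to\infty}\frac{n!}{k^n}\dim\Oo_{X,x}/\mathfrak a_k(E).$$
The local volume $\widehat{\vol}(x,X)$ equals the infimum of $a(E,X)^n\vol(E)$ over all such $E$ \cite{LX20}.

\begin{thm}[{\cite[Corollary 1.4]{XZ21}}]\label{thm: index}
The Cartier index at $x$ of any $\Qq$-Cartier Weil divisor on $X$ is at most $n^n/\widehat{\vol}(x,X)$.
\end{thm}

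\begin{thm}[{Length of extremal rays, cf. \cite[Theorem 1.3(2)]{HL21}}]\label{thm: length}
Let $(X,\Theta)$ be a projective lc pair of dimension $n$. Every $(K_X+\Theta)$-negative extremal ray is spanned by a curve $\ell$ with $(K_X+\Theta)\cdot\ell\geq-2n$.
\end{thm}

\begin{thm}[\cite{Has26}]\label{thm: big boundary}
Let $(X,\Delta)$ be a projective $\Qq$-factorial klt pair such that $\Delta$ is a big $\Qq$-divisor. Then every $(K_X+\Delta)$-MMP terminates.
\end{thm}

\section{Tame divisors}

In this section $(X,B,\Mm)$ is a projective $\Qq$-factorial gklt g-pair of dimension $n$. Let $\Mod$ be the set of all maps $\phi\colon X\dashrightarrow X'$ obtained by composing finitely many steps of a $(K_X+B+\Mm_X)$-MMP, including the identity.

\subsection{Definition and first properties}

\begin{lem}\label{lem: comparison}
Let $W$ be a smooth projective variety birational to $X$. There is a constant $C$ such that $a(E,W)\leq Ca(E,X')$ for all $\phi\colon X\dashrightarrow X'$ in $\Mod$ and all prime divisors $E$ over $X$.
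\end{lem}

\begin{proof}
By Lemma \ref{lem: valuations}(3), we may assume that $h\colon W\to X$ is a log resolution of $(X,B)$ to which $\Mm$ descends. Write $K_W+B_W+\Mm_W=h^*(K_X+B+\Mm_X)$. There are $c\in(0,1)$ and a reduced snc divisor $\Sigma$ with $B_W\leq(1-c)\Sigma$. Since $\mult_E\Sigma\leq a(E,W)$, we get
$$c\cdot a(E,W)\leq a(E,X,B,\Mm)\leq a(E,X',\phi_*B,\Mm)\leq a(E,X',\phi_*B)\leq a(E,X'),$$
where the third inequality is the negativity lemma.
\end{proof}

\begin{defn}
An $\Rr$-divisor $D$ on $X$ is \emph{tame} if there is a constant $C$ such that
$$\mult_E\phi_*D\leq Ca(E,X')$$
for all $\phi\colon X\dashrightarrow X'$ in $\Mod$ and all prime divisors $E$ over $X$.
\end{defn}

\begin{lem}\label{lem: tame}
\begin{enumerate}
\item Tame divisors form a convex cone. If $D$ is tame, and either $D'\leq D$ or $D'\sim_{\Rr}D$, then $D'$ is tame.
\item Every $\Rr$-linear combination of $K_X$, $\Mm_X$ and the components of $B$ is tame.
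\item If some big $\Rr$-divisor is tame, then every $\Rr$-divisor is tame.
\end{enumerate}
\end{lem}

\begin{proof}
Let $W$ be a log resolution to which $\Mm$ descends. By Lemmas \ref{lem: valuations}(1) and \ref{lem: comparison}, every fixed $\Rr$-divisor $G$ on $W$ satisfies $|\mult_EG|\leq Ca(E,X')$.

(1) Only the assertion on $\Rr$-linear equivalence needs an argument. It holds because $\mult_E\phi_*\dv_X(g)=\mult_E\dv_W(g)$.

(2) Put $B':=\phi_*B$. We have
\begin{align*}
\mult_EK_{X'}&=\mult_EK_W+a(E,W)-a(E,X'),\\
\mult_EB'&=a(E,X')-a(E,X',B'),\\
\mult_E\Mm_{X'}&=\mult_E\Mm_W+a(E,X',B')-a(E,X',B',\Mm).
\end{align*}
Each term on the right is at most $Ca(E,X')$ in absolute value. So $\pm K_X$, $\pm\Mm_X$ and $B$ are tame. By (1), so are the components of $B$ and their negatives.

(3) If $D_1$ is big and $D$ is arbitrary, then $kD_1-D$ is $\Rr$-linearly equivalent to an effective divisor for $k\gg0$. Apply (1).
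\end{proof}

\subsection{A criterion for finiteness}

\begin{thm}\label{thm: criterion}
Assume that some big $\Rr$-divisor on $X$ is tame. Then conclusions (1)--(3) of Theorem \ref{thm: main} hold for $(X,B,\Mm)$.
\end{thm}

\begin{proof}
By Lemma \ref{lem: tame}(3), all $\Rr$-divisors on $X$ are tame.

\medskip

\noindent\textbf{Step 1}. We find a positive integer $I$ such that, for every $\phi\colon X\dashrightarrow X'$ in $\Mod$, the $I$-th multiple of every Weil divisor on $X'$ is Cartier. The argument follows \cite{HQZ25}.

Fix an ample Cartier divisor $A$ on $X$ and a resolution $h\colon W\to X$. If $0\leq G\sim_{\Qq}A$, then $G-A$ is $\Qq$-principal, so
$$\mult_E\phi_*G=\mult_E\phi_*A+\mult_Eh^*G-\mult_Eh^*A.$$
The divisor $A$ is tame, and the degree of $h^*G$ does not depend on $G$. By Lemmas \ref{lem: valuations}(1) and \ref{lem: comparison}, there is $C>0$, independent of $G$, $\phi$ and $E$, with $\mult_E\phi_*G\leq Ca(E,X')$.

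Suppose that the center of $E$ on $X'$ is a closed point $x$, and let $m$ be sufficiently divisible. A trivialization of $m\phi_*A$ at $x$ gives an injection $H^0(X,mA)\to\Oo_{X',x}$. Every nonzero element of the image has order at most $mCa(E,X')$ along $E$. Thus $H^0(X,mA)$ injects into $\Oo_{X',x}/\mathfrak a_k(E)$ for $k=\lfloor mCa(E,X')\rfloor+1$. Letting $m\to\infty$, we obtain
$$A^n\leq C^na(E,X')^n\vol(E).$$
Hence $\widehat{\vol}(x,X')\geq A^n/C^n$, and $I$ exists by Theorem \ref{thm: index}.

\medskip

\noindent\textbf{Step 2}. We attach a linear form on $N^1(X)_{\Rr}$ to each step of each MMP.

Let $\phi\colon X\dashrightarrow X'$ be in $\Mod$, and let $X'\dashrightarrow X''$ be the flip or divisorial contraction of a negative extremal ray $R$. Let $\phi'\colon X\dashrightarrow X''$ be the composite. Define $\gamma$ to be the positive multiple of $D\mapsto\phi_*D\cdot R$ that maps the group of Cartier divisors on $X$ onto $\Zz$. For each curve $\ell$ spanning $R$ there is $\lambda>0$ such that
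\begin{equation}\label{eq: lambda}
\phi_*D\cdot\ell=\lambda\gamma(D)\quad\text{for all }D,\qquad\text{and}\qquad\lambda\geq 1/I.
\end{equation}
The inequality follows from Step 1 on taking a Cartier divisor $D$ with $\gamma(D)=1$.

Choose effective Cartier divisors $A_1,\dots,A_\rho$ whose classes span $N^1(X)_{\Rr}$. As they are tame, there is $\delta>0$ such that $(X',\delta\phi_*A_k)$ is lc for all $k$ and all $\phi$ in $\Mod$. Theorem \ref{thm: length} and \eqref{eq: lambda} give
\begin{equation}\label{eq: lower}
\gamma(K_X+\Theta)\geq-2nI\qquad\text{for }\Theta\in\{0,\delta A_1,\dots,\delta A_\rho\}.
\end{equation}

\medskip

\noindent\textbf{Step 3}. We show that the set $\Gamma$ of all these forms $\gamma$ is finite.

Suppose first that the step is a flip. The flipped curves span an extremal ray of $X''$. Each flipped curve $\ell^+$ satisfies $\phi'_*D\cdot\ell^+=-\lambda^+\gamma(D)$ for all $D$, where $\lambda^+\geq1/I$ as before. Applying Theorem \ref{thm: length} on $X''$ gives $\gamma(K_X+\Theta)\leq 2nI$ for the same divisors $\Theta$. Together with \eqref{eq: lower}, this yields $|\gamma(A_k)|\leq 4nI/\delta$. The integers $\gamma(A_k)$ determine $\gamma$, so flips contribute finitely many forms.

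Now suppose that the step is a divisorial contraction $\pi\colon X'\to X''$. We write $E$ both for its exceptional divisor and for the strict transform of this divisor on $X$. For any $D$ we have
$$\phi_*D=\pi^*\phi'_*D+c(D)E,\qquad c(D):=\mult_ED-\mult_E\phi'_*D.$$
Therefore $\gamma(D)=c(D)\gamma(E)$. Moreover $\gamma(E)\leq-1/I$, since $\gamma(E)<0$ and $IE$ is Cartier on $X$. As $c(K_X)=a(E,X'')-1$, inequality \eqref{eq: lower} gives $a(E,X'')\leq 1+2nI^2$. By the choice of $\delta$,
$$-(1+2nI^2)/\delta\leq c(A_k)\leq 1/\delta.$$
The numbers $c(A_k)$ lie in $\frac1I\Zz$, and they determine $\gamma$ up to a positive factor, which our normalization fixes. So divisorial contractions also contribute finitely many forms.

\medskip

\noindent\textbf{Step 4}. We conclude the proof.

Every $\gamma\in\Gamma$ is negative on $K_X+B+\Mm_X$. Since $\Gamma$ is finite, there is an ample $\Rr$-divisor $A$ such that every $\gamma\in\Gamma$ is negative on $K_X+B+\Mm_X+A$. Take a klt pair $(X,\Delta)$ as in \eqref{eq: perturb}. The divisor $\Delta$ is big, because $\Mm_X$ is pseudo-effective. After a small change of its coefficients, $\Delta$ is a big $\Qq$-divisor, $(X,\Delta)$ is klt, and $\gamma(K_X+\Delta)<0$ for all $\gamma\in\Gamma$. Hence every $(K_X+B+\Mm_X)$-MMP is a $(K_X+\Delta)$-MMP. This is (3), and (1) follows from Theorem \ref{thm: big boundary}.

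The finite sequences of steps form a rooted tree. On a given model the form $\gamma$ determines the ray $R$, so each vertex has at most $|\Gamma|$ successors. By (1) the tree has no infinite branch. It is therefore finite by K\"onig's lemma, which proves (2).
\end{proof}

\section{Orders of vanishing along a fibration}

\subsection{Two valuations over the same valuation of the base}

The following is an Izumi-type inequality; compare \cite{BFJ14}. What matters for us is its uniformity. The constant depends neither on the valuation induced on the base, nor on the class of $G$ modulo pullbacks from the base. The proof combines two classical devices: Demailly's approximation by multiplier ideals, in the form of \cite{DEL00}, and generalized Wronskians.

\begin{prop}\label{prop: oscillation}
Let $\pi\colon W\to Z$ be a contraction between smooth projective varieties and $L$ an $\Rr$-divisor on $W$. There is a constant $C$ with the following property. Let $G\geq 0$ be an $\Rr$-divisor with $G\equiv_ZL$, and let $v,w$ be valuations of $\Cc(W)$ with the same restriction to $\Cc(Z)$. Then
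$$w(G)\leq v(G)+C\big(a_W(v)+a_W(w)\big).$$
\end{prop}

\begin{proof}
Let $n:=\dim W$, and let $u$ be the common restriction of $v$ and $w$. The constants $C_i$ below depend only on $\pi$ and $L$.

\medskip

\noindent\textbf{Step 1}. We replace $G$ by a section of a fixed line bundle.

Fix a very ample divisor $H$ and a Cartier divisor $N$ on $W$ such that $N-K_W-L-nH$ is ample. Let $\Jj:=\Jj(W,G)$ be the multiplier ideal. By relative Nadel vanishing,
$$R^i\pi_*\big(\Jj\otimes\Oo_W(N-iH)\big)=0\qquad\text{for all }i>0.$$
By Castelnuovo--Mumford regularity, $\Jj\otimes\Oo_W(N)$ is generated over $Z$; see \cite[Example 1.8.24, Section 9.4]{Laz04}.

The definition of $\Jj$ gives
\begin{equation}\label{eq: J lower}
w(\Jj)\geq w(G)-a_W(w).
\end{equation}
There are $\Qq$-divisors $G'\geq G$, arbitrarily close to $G$ and with the same support, such that $\Jj(W,G')=\Jj$. If $mG'$ is integral, then subadditivity \cite{DEL00} gives $\Oo_W(-mG')=\Jj(W,mG')\subset\Jj^m$. Hence $v(\Jj)\leq v(G')$, and in the limit
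\begin{equation}\label{eq: J upper}
v(\Jj)\leq v(G).
\end{equation}

Let $Z^0\subset Z$ be an affine open set containing the generic point of the center of $u$. The generic points of the centers of $v$ and $w$ lie in $\pi^{-1}(Z^0)$. On this open set, $\Jj\otimes\Oo_W(N)$ is generated by its sections, which we regard as rational functions. So there is such a section $s\neq0$ with $v(s)+v(N)=v(\Jj)$. It also satisfies $w(s)+w(N)\geq w(\Jj)$. By \eqref{eq: J lower}, \eqref{eq: J upper} and Lemma \ref{lem: valuations}(1),
\begin{equation}\label{eq: reduce}
w(G)-v(G)\leq w(s)-v(s)+C_1\big(a_W(v)+a_W(w)\big).
\end{equation}

\medskip

\noindent\textbf{Step 2}. We bound $w(s)-v(s)$.

Fix a $\Cc(Z)$-basis $s_1,\dots,s_l\in\Cc(W)$ of the space of sections of $N$ on the generic fiber of $\pi$. Write $s=\sum_ic_is_i$ with $c_i\in\Cc(Z)$, and put $\mu:=\min_iu(c_i)$. By Lemma \ref{lem: valuations}(1),
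\begin{equation}\label{eq: v}
v(s)\geq\mu-C_2a_W(v).
\end{equation}

Fix a basis $\partial_1,\dots,\partial_d$ of the $\Cc(Z)$-derivations of $\Cc(W)$. Their common kernel is $\Cc(Z)$, since $\Cc(Z)$ is algebraically closed in $\Cc(W)$. Let $\Theta$ run over all compositions of the $\partial_j$, including the identity. We claim that the vectors $(\Theta s_1,\dots,\Theta s_l)$ span $\Cc(W)^l$. Indeed, their annihilator is a $\Cc(W)$-subspace that is stable under each $\partial_j$. Its basis in reduced echelon form is then killed by each $\partial_j$, and so has entries in $\Cc(Z)$. As the $s_i$ are independent over $\Cc(Z)$, the annihilator is zero.

We may therefore fix $\Theta_1,\dots,\Theta_l$ such that the matrix $(\Theta_js_i)$ is invertible. Since $\Theta_js=\sum_ic_i\Theta_js_i$, there are $b_{ij}\in\Cc(W)$, independent of $s$, with
$$c_i=\sum_jb_{ij}\Theta_js.$$
Lemma \ref{lem: valuations}(1),(2) now gives $u(c_i)=w(c_i)\geq w(s)-C_3a_W(w)$ for all $i$. In other words,
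\begin{equation}\label{eq: w}
w(s)\leq\mu+C_3a_W(w).
\end{equation}
The proposition follows from \eqref{eq: reduce}, \eqref{eq: v} and \eqref{eq: w}.
\end{proof}

\subsection{Moving a divisor to the base}

\begin{prop}\label{prop: transfer}
Let $f\colon Y\to T$ be a contraction between $\Qq$-factorial normal projective varieties, $D$ a horizontally big $\Rr$-divisor on $Y$, and $W$ a smooth projective variety birational to $Y$. Then there are an ample $\Rr$-divisor $A\geq0$ on $T$ and a constant $C$ with the following property.

Let $G\geq0$ be an $\Rr$-divisor on $Y$ with $G+D\sim_{\Rr,T}0$, and let $v$ be a valuation of $\Cc(Y)$. Then there is $\chi\in\Cc(Y)^*\otimes\Rr$ such that
\begin{equation}\label{eq: transfer}
f^*A+\dv\chi\leq G+D\qquad\text{and}\qquad v(\chi)\geq-Ca_W(v).
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{lem: valuations}(3), we may assume that $h\colon W\to Y$ is a resolution and that $f$ induces a contraction $\pi\colon W\to Z$ onto a resolution $Z$ of $T$. Fix a covering family of multisections for which $\Nm(D)$ is big over $V$. Choose an ample $\Rr$-divisor $A\geq0$ on $T$ and an $\Rr$-divisor $\Xi\geq0$ on $T\times V$ with
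$$\Nm(D)\sim_{\Rr,V}\pr_T^*A+\Xi.$$
The constants $C_i$ below depend on these choices, but not on $G$ or $v$.

Write $G+D=f^*P+\dv g$, where $g\in\Cc(Y)^*\otimes\Rr$. By \eqref{eq: norm},
\begin{equation}\label{eq: norm of G}
\Nm(G)+\Nm(D)=\pr_T^*P+\dv\Nm(g).
\end{equation}
Thus $\mathcal N:=\Nm(G)+\Xi$ is effective and $\mathcal N\sim_{\Rr,V}\pr_T^*(P-A)$.

Let $u=c\cdot\ord_U$ be the restriction of $v$ to $\Cc(T)$, and put $\tilde u:=c\cdot\ord_{U\times V}$. Let $\tilde w_1,\dots,\tilde w_k$ be the extensions of $\tilde u$ to $\Cc(\Ss)$, and let $w_j$ be the restriction of $\tilde w_j$ to $\Cc(Y)$. Each $w_j$ restricts to $u$ on $\Cc(T)$. We have $a_{Z\times V}(\tilde u)=a_Z(u)$. Applying Lemma \ref{lem: valuations}(3) to $W\to Z$, to the generically finite map $\Ss\dashrightarrow Z\times V$, and to $\Ss\dashrightarrow W$, we obtain
\begin{equation}\label{eq: sizes}
a_{Z\times V}(\tilde u)\leq C_1a_W(v),\qquad a_W(w_j)\leq C_1a_W(v).
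\end{equation}

The formula for the valuation of a norm reads
$$\tilde u(\Nm(g))=\sum_j\lambda_jw_j(g),\qquad\lambda_j>0,\qquad\sum_j\lambda_j=1,$$
where $\lambda_j$ is the local degree at $\tilde w_j$ divided by $e$. Moreover $w_j(g)+u(P)=w_j(G)+w_j(D)$. Substituting into \eqref{eq: norm of G} gives
$$\tilde u(\mathcal N)=\tilde u\big(\Xi-\Nm(D)\big)+\sum_j\lambda_j\big(w_j(G)+w_j(D)\big).$$
The divisors $\Xi-\Nm(D)$ and $D$ are fixed, so Lemma \ref{lem: valuations}(1) applies to them. Since $h^*G\equiv_Z-h^*D$, Proposition \ref{prop: oscillation} applies to $h^*G$ and the valuations $v,w_j$. Using \eqref{eq: sizes}, we conclude that
$$\tilde u(\mathcal N)\leq v(G)+C_2a_W(v).$$

For general $b\in V$, the divisor $N:=\mathcal N|_{T\times\{b\}}$ is effective, $N\sim_{\Rr}P-A$, and $u(N)=\tilde u(\mathcal N)$. Choose $\chi$ with
$$\dv\chi=G+D-f^*(A+N).$$
The first inequality of \eqref{eq: transfer} holds because $N\geq0$. For the second,
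$$v(\chi)=\big(v(G)-u(N)\big)+v(D-f^*A)\geq-Ca_W(v).\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{thm: main}, Corollary \ref{cor: hypersurfaces}, and Theorem \ref{thm: models}}

\begin{proof}[Proof of Theorem \ref{thm: main}]
By the contraction theorem, $T$ is $\Qq$-factorial, and an $\Rr$-divisor that is numerically trivial over $T$ is $\Rr$-linearly trivial over $T$ \cite[Theorem 3.7, Corollary 3.18]{KM98}. Fix a resolution $W$ of $X$, and let $A$ and $C$ be given by Proposition \ref{prop: transfer} for $f$ and $D$. We show that $f^*A$ is tame.

Let $\phi\colon X\dashrightarrow X'$ be in $\Mod$, and let $E$ be a prime divisor over $X$. Let $H'$ be a general member of a very ample linear system on $X'$, so that $\mult_EH'=0$. Its strict transform $H$ on $X$ is big, hence positive on the ray contracted by $f$. As $D$ is negative on this ray, there is $t>0$ with $tH+D\sim_{\Rr,T}0$.

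Apply Proposition \ref{prop: transfer} to $G:=tH$ and $v:=\ord_E$. Since $\phi$ extracts no divisors, pushing forward the first inequality of \eqref{eq: transfer} gives
$$\phi_*f^*A+\dv_{X'}\chi\leq tH'+\phi_*D.$$
Taking multiplicities along $E$, we get
$$\mult_E\phi_*f^*A\leq\mult_E\phi_*D+Ca(E,W).$$
The divisor $D$ is tame by Lemma \ref{lem: tame}(2). Hence $f^*A$ is tame by Lemma \ref{lem: comparison}.

The divisor $-D$ is tame as well, and $kf^*A-D$ is ample for $k\gg0$. So Theorem \ref{thm: criterion} applies. The last assertion is the case $D=K_X$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: hypersurfaces}]
Let $f\colon X\to T$ be the projection, and let $\xi$ be the pullback of the hyperplane class of $\Pp^r$. The Lefschetz theorem gives $\operatorname{Pic}X=f^*\operatorname{Pic}T\oplus\Zz\xi$. By adjunction,
$$K_X\sim f^*(K_T+L)-(r+1-k)\xi.$$
Thus $f$ is a Mori fiber space of relative dimension $r-1$. A general fiber has degree $k$, and $f_*(\xi^r)\sim L$. Therefore
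$$f_*(K_X\cdot\xi^{r-1})\sim k(K_T+L)-(r+1-k)L=kK_T+(2k-r-1)L.$$
By Lemma \ref{lem: complete intersections}, $K_X$ is horizontally big, and we may apply Theorem \ref{thm: main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: models}]
The variety $X$ may now carry divisors that are exceptional over $Y$. We use assumption (a) to check that the inequality \eqref{eq: transfer} persists along them.

\medskip

\noindent\textbf{Step 1}. We reduce to the case where every exceptional divisor of $X\dashrightarrow Y$ dominates a prime divisor of $T$.

These exceptional divisors induce finitely many nontrivial valuations of $\Cc(T)$. Choose a projective birational morphism $\nu\colon T'\to T$, with $T'$ smooth, on which all of their centers are divisors. Let $Y':=Y\times_TT'$, with projections $f'\colon Y'\to T'$ and $\mu\colon Y'\to Y$. As $f'$ is flat with normal integral fibers, $Y'$ is a normal variety, and
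$$K_{Y'}=\mu^*K_Y+f'^*K_{T'/T}.$$
Conditions (a) and (b) hold for $f'$. By flatness, $f'_*(\mu^*K_Y\cdot(\mu^*A)^d)\sim_{\Qq}\nu^*f_*(K_Y\cdot A^d)$. Since $K_{T'/T}\geq0$, condition (c) holds for $f'$ too. We replace $f$ by $f'$.

Every vertical prime divisor on $Y$ is the pullback of a prime divisor on $T$. By (b), every Weil divisor on $Y$ is therefore $\Qq$-linearly equivalent over $T$ to a multiple of $K_Y$. In particular $Y$ is $\Qq$-factorial. By Lemma \ref{lem: complete intersections}, $K_Y$ is horizontally big.

Fix a resolution $W$ of $Y$. Let $A_T$ and $C$ be the ample divisor and the constant given by Proposition \ref{prop: transfer} for $f$ and $K_Y$. Put
$$A_X:=\sum_Q(\mult_Qf^*A_T)\,Q,$$
where $Q$ runs over the prime divisors on $X$.

\medskip

\noindent\textbf{Step 2}. We show that $A_X$ is tame.

Let $\phi\colon X\dashrightarrow X'$ be in $\Mod$, and let $E$ be a prime divisor over $X$. Let $H'$ be a general member of a very ample linear system on $X'$, and let $H$ be its strict transform on $Y$. As $H$ is big, there is a rational number $t>0$ such that $G:=tH\sim_{\Qq,T}-K_Y$.

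Let $Q$ be one of the finitely many prime divisors on $X'$ that are exceptional over $Y$. It is also a divisor on $X$, so it dominates a prime divisor $P\subset T$. Since $H$ is a general member of a linear system without fixed components, it does not contain $f^*P$. Hence the fiber $F$ over a general point $z\in P$ is not contained in $\Supp G$. We have $G|_F\sim_{\Qq}-K_F$, so $(F,G|_F)$ is lc by (a).

Choose local coordinates on $T$ at $z$, one of which defines $P$. Applying inversion of adjunction \cite{Kaw07} successively to the pullbacks of the coordinate hyperplanes, we see that $(Y,G+f^*P)$ is lc near $F$. The center of $Q$ on $Y$ meets $F$, and $\mult_Qf^*P\geq1$. Therefore
\begin{equation}\label{eq: canonical}
\mult_QG\leq a(Q,Y)-1.
\end{equation}

For every prime divisor $Q$ on $X'$ we have $\mult_QK_{X'}=\mult_QK_Y+a(Q,Y)-1$. It follows that
$$\mult_Q(G+K_Y)\leq\mult_Q(tH'+K_{X'}).$$
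Indeed, this is an equality if $Q$ is a divisor on $Y$, and it follows from \eqref{eq: canonical} otherwise.

Now take $\chi$ as in Proposition \ref{prop: transfer} for $G$ and $v:=\ord_E$. We evaluate the first inequality of \eqref{eq: transfer} at each prime divisor on $X'$, and obtain
$$\phi_*A_X+\dv_{X'}\chi\leq tH'+K_{X'}.$$
Since $\mult_EH'=0$, this gives
$$\mult_E\phi_*A_X\leq\mult_EK_{X'}+Ca(E,W).$$
By Lemmas \ref{lem: comparison} and \ref{lem: tame}(2), $A_X$ is tame.

\medskip

\noindent\textbf{Step 3}. We find a big tame divisor on $X$.

For $k\gg0$ the divisor $kf^*A_T-K_Y$ is ample. Pulling it back to a common resolution and pushing it forward to $X$, we see that
$$kA_X-K_X+\sum_Q(a(Q,Y)-1)\,Q$$
is big, where $Q$ runs over the exceptional divisors of $X\dashrightarrow Y$. Each such $Q$ is vertical over $T$, so $k'A_X-Q$ is $\Rr$-linearly equivalent to an effective divisor for $k'\gg0$. Hence $kA_X-K_X$ is big for $k\gg0$. It is tame by Step 2 and Lemma \ref{lem: tame}, and Theorem \ref{thm: criterion} finishes the proof.
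\end{proof}

\end{document}
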